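\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\para}{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\fu{\mathfrak u}
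\newcommand\cP{\mathcal P}
\newcommand\bP{\mathbf P}
\newcommand\bz{\mathbf 0}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\D{\Delta}
\newcommand\ot{\otimes}
\newcommand\gr{\operatorname{gr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\id{\operatorname{id}}
\newcommand\sym{\operatorname{sym}}
\newcommand\End{\operatorname{End}}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\setcounter{section}{-1}

\title{Coideal subalgebras of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisted Yangians and dominantly shifted Yangians are the two main families of
one-sided coideal subalgebras of the Yangian of a complex simple Lie algebra.
We prove that every coideal subalgebra is conjugate to a member of one of these
families, unless its classical limit is finite dimensional or lies in the current
algebra of a proper parabolic subalgebra.
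We classify the coideal subalgebras of finite codimension and those containing the
Cartan part. We also determine the maximal coideal subalgebras which are stable
under a maximal torus, and all Hopf subalgebras.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\para
In a quantized enveloping algebra, the role of Lie subalgebras is played by
one-sided coideal subalgebras (see \cite{Let}), and it is a basic problem to
classify them. For $U_q(\fg)$, those containing the Cartan part were classified
by Kharchenko and Lara Sagah\'on \cite{KL} in type $A$, and by Heckenberger and
Kolb \cite{HK} in general, using the work of Heckenberger and Schneider \cite{HS}.

For the Yangian $Y=Y(\fg)$ of a complex simple Lie algebra $\fg$, two families
have been studied in depth. Twisted Yangians \cite{O,DMS,BR} come from integrable
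systems with a boundary. Dominantly shifted Yangians \cite{BK,KWWY} come from
finite $W$-algebras and the affine Grassmannian.
Recently, Lu \cite{Lu} treated the classification problem for coideal subalgebras
whose classical limit is a given twisted current algebra.
To our knowledge, it was not known which classical limits can occur, nor which
coideal subalgebras have finite codimension, contain the Cartan part, or are maximal.
These questions are the subject of this paper. Our arguments are uniform in the type of $\fg$.

\para
By a \emph{coideal subalgebra} we mean a unital subalgebra $K\subset Y$ with
$\D(K)\subset Y\ot K$. The antipode transfers all statements to right coideal subalgebras.
The loop filtration of $Y$ satisfies $\gr Y=U(\fg[t])$, and $\gr K=U(\fk(K))$ for a
graded Lie subalgebra $\fk(K)\subset\fg[t]$.
We call $\fk(K)$ the \emph{classical limit} of $K$, and $\dim\fg[t]/\fk(K)$ the
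\emph{codimension} of $K$.
The adjoint group $G$ acts on $Y$, and conjugation refers to this action.

Let $\theta$ be an automorphism of $\fg$ with $\theta^2=\id$, where $\theta=\id$ is allowed.
We call $K$ a \emph{twisted Yangian for $\theta$} if
\[
\fk(K)=\fg[t]^{\theta}:=\{x(t)\in\fg[t]\mid \theta(x(-t))=x(t)\}.
\]
Let $x_{i,r}^{\pm}$, $h_{i,r}$ ($i\in I$, $r\geq0$) be the current generators of $Y$.
The Cartan part $Y^0$ is the subalgebra generated by all $h_{i,r}$.
For $f=\sum_r c_rt^r\in\CC[t]$, put $x_i^-(f)=\sum_r c_rx_{i,r}^-$.
Let $\cP$ be the set of tuples $\bP=(P_i)_{i\in I}$ of polynomials, each of which
is monic or zero. For $\bP\in\cP$, put
\begin{equation}\label{def YP}
Y_{\bP}=\big\langle\, x_{i,r}^+,\ h_{i,r},\ x_i^-(t^rP_i)\ \big|\ i\in I,\ r\geq0\,\big\rangle\subset Y.
\end{equation}
If no $P_i$ is zero, this is a dominantly shifted Yangian, embedded in $Y$ by a shift
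homomorphism (see Remark \ref{rem shift}). Our first result concerns arbitrary coideal subalgebras.

\begin{thm}[{Theorem \ref{thm types} and Theorem \ref{thm max rank}}]\label{intro types}
Every coideal subalgebra $K$ of $Y$ satisfies exactly one of the following.
\begin{enumerate}
\item $\fk(K)$ is finite dimensional.
\item $\fu[t]\subset\fk(K)\subset\fp[t]$ for a proper parabolic subalgebra $\fp\subset\fg$
with nilradical $\fu$.
\item $K$ is a twisted Yangian.
\item $K$ is conjugate to $Y_{\bP}$ for a unique tuple $\bP$ of monic polynomials.
\end{enumerate}
\end{thm}

The coideal subalgebras of finite codimension are those in (iv). Their conjugacy classes
are therefore labelled by Drinfeld polynomials, as are the finite dimensional simple $Y$-modules.
The next theorem solves, for Yangians, the problem which \cite{HK} solves for $U_q(\fg)$.

\begin{thm}[{Theorem \ref{thm max rank}}]
The map $\bP\mapsto Y_{\bP}$ is a bijection from $\cP$ to the set of coideal
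subalgebras containing $Y^0$. The conjugates of these subalgebras are exactly
the coideal subalgebras $K$ such that $\fk(K)$ contains $\fh'[t]$ for some
Cartan subalgebra $\fh'\subset\fg$.
\end{thm}

\para
For $i\in I$ and $a\in\CC$, let $Y_{i,a}$ be the subalgebra $Y_{\bP}$ with
$P_i=t-a$ and $P_j=1$ for $j\neq i$. A coideal subalgebra is called \emph{maximal}
if it is maximal among the proper ones.

\begin{thm}[{Theorem \ref{thm maximal}}]\label{intro maximal}
The conjugates of $Y_{i,a}$ and the twisted Yangians with $\fg^\theta$ semisimple are maximal.
Every proper coideal subalgebra which is stable under a maximal torus of $G$
is contained in one of them or in $U(\fg)$.
\end{thm}

This is an analogue of the theorem of Borel and de Siebenthal \cite{BdS}.
The subalgebras in their list which come from automorphisms of order $3$ or $5$
have no counterpart here.

\para
Let $J:\fg\to Y$ be the map in Drinfeld's first presentation.
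For Hopf subalgebras we obtain a complete answer.

\begin{thm}[{Theorem \ref{thm Hopf}}]
Every proper Lie subbialgebra $\fq$ of $\fg[t]$ lies in $\fg+\fg t$, and
\[
\fq\longmapsto\big\langle\, y+J(x)\ \big|\ y+xt\in\fq\,\big\rangle
\]
is a bijection from the proper Lie subbialgebras of $\fg[t]$ to the proper
Hopf subalgebras of $Y$.
\end{thm}

\para
The proofs have two ingredients. On the classical side, $\fk(K)$ extends to a graded
Lagrangian subalgebra of $\fg[t,t^{-1}]$, and these are analyzed in \S\ref{sec types}.
On the quantum side, the failure of an inclusion $K'\subset K$ is detected by
an element of $\fg[t]/\fk(K)$ (\S\ref{sec coinv}). Most such elements are excluded by
their weights, and the remaining ones produce the polynomials $P_i$.

We do not list all coideal subalgebras in cases (i) and (ii) of Theorem \ref{intro types}.
Case (i) already contains $U(\fs)$ for every Lie subalgebra $\fs\subset\fg$.
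We also do not claim that the list in Theorem \ref{intro maximal} is complete
without the hypothesis on the torus.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Yangian $Y(\fg)$}

In this section, we fix notation and collect the known facts on $Y(\fg)$ which are used later.

\para
Let $(\ ,\ )$ be a nonzero multiple of the Killing form of $\fg$.
Fix a Cartan subalgebra $\fh$ and a Borel subalgebra $\fb\supset\fh$, and let
$T\subset G$ be the maximal torus with Lie algebra $\fh$.
We write $\Phi\supset\Phi^+\supset\{\al_i\mid i\in I\}$ for the roots, the positive roots and
the simple roots. For $\al\in\Phi^+$, choose $x_\al^{\pm}\in\fg_{\pm\al}$ with $(x_\al^+,x_\al^-)=1$.
Let $\Omega\in\fg\ot\fg$ be the Casimir tensor, and put
\[
\omega(x)=[x\ot1,\Omega]=-[1\ot x,\Omega]\qquad(x\in\fg).
\]
The tensor $\omega(x)$ is antisymmetric, and the smallest subspace $V\subset\fg$ with
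$\omega(x)\in V\ot\fg$ is $[\fg,x]$.
For a Lie algebra $\fa$, the symmetrization map $\sym:S(\fa)\to U(\fa)$ is an
isomorphism of coalgebras, natural in $\fa$.

\begin{definition}[\cite{D2}]
The Yangian $Y$ is the $\CC$-algebra with generators $x_{i,r}^{\pm}$, $h_{i,r}$
($i\in I$, $r\in\ZZ_{\geq0}$) and relations
\begin{align*}
&[h_{i,r},h_{j,s}]=0,\qquad [h_{i,0},x_{j,s}^{\pm}]=\pm(\al_i,\al_j)x_{j,s}^{\pm},\qquad
 [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s},\\
&[h_{i,r+1},x_{j,s}^{\pm}]-[h_{i,r},x_{j,s+1}^{\pm}]
 =\pm\tfrac12(\al_i,\al_j)(h_{i,r}x_{j,s}^{\pm}+x_{j,s}^{\pm}h_{i,r}),\\
&[x_{i,r+1}^{\pm},x_{j,s}^{\pm}]-[x_{i,r}^{\pm},x_{j,s+1}^{\pm}]
 =\pm\tfrac12(\al_i,\al_j)(x_{i,r}^{\pm}x_{j,s}^{\pm}+x_{j,s}^{\pm}x_{i,r}^{\pm}),\\
&\sum_{\pi\in\mathfrak S_m}\ad(x^{\pm}_{i,r_{\pi(1)}})\cdots\ad(x^{\pm}_{i,r_{\pi(m)}})(x_{j,s}^{\pm})=0
 \qquad\Big(i\neq j,\ m=1-\frac{2(\al_i,\al_j)}{(\al_i,\al_i)}\Big).
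\end{align*}
\end{definition}

\para
The elements $\tilde h_i=h_{i,1}-\frac12h_{i,0}^2$ satisfy
\begin{equation}\label{eq raise}
[\tilde h_i,x_{i,r}^{\pm}]=\pm(\al_i,\al_i)x_{i,r+1}^{\pm}.
\end{equation}
Let $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ be the algebra filtration in which
$x_{i,r}^{\pm}$ and $h_{i,r}$ have degree $r$, and give $Y\ot Y$ the tensor product filtration.
The \emph{leading term} of $y\in F_r\setminus F_{r-1}$ is its class in $F_r/F_{r-1}$.
For a subspace $A\subset Y$, let $\gr A$ be the span of the leading terms of its elements.
If $A\subset B$, and $\gr A$ agrees with $\gr B$ in degrees $\leq r$, then
$F_r\cap A=F_r\cap B$. We use this fact freely.

The following results are due to Drinfeld \cite{D1,D2} and Levendorskii \cite{Lev}.
See also \cite[\S12.1]{CP}, \cite{GNW} and \cite{GRW}.

\begin{prop}\label{prop known}\
\begin{enumerate}
\item There is an isomorphism of graded algebras $\gr Y\cong U(\fg[t])$ under which the leading
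terms of $x_{i,r}^{\pm}$ and $h_{i,r}$ are $x_{\al_i}^{\pm}t^r$ and $[x_{\al_i}^+,x_{\al_i}^-]t^r$.
In particular, $F_0=U(\fg)$.
\item $Y$ is a Hopf algebra in which the elements of $\fg$ are primitive and
\begin{equation}\label{eq coprod}
\D(\tilde h_i)=\tilde h_i\ot1+1\ot\tilde h_i-\sum_{\al\in\Phi^+}(\al_i,\al)\,x_\al^-\ot x_\al^+ .
\end{equation}
\item $\D$ preserves the filtrations and induces the usual coproduct of $U(\fg[t])$.
If $y$ has leading term $xt^r$ with $x\in\fg$, then the class of $\D(y)-\D^{\mathrm{op}}(y)$ in degree $r-1$ is
\begin{equation}\label{eq cobracket}
\delta(xt^r)=\sum_{m,n\geq0,\ m+n=r-1}\omega(x)\,(t^m\ot t^n).
\end{equation}
\item There is a linear map $J:\fg\to F_1$ such that $J(x)$ has class $xt$ in $F_1/F_0$, and
\begin{align*}
&[x,J(y)]=J([x,y]),\qquad \D(J(x))=J(x)\ot1+1\ot J(x)+\tfrac12\omega(x),\\
&[J(x),J([y,z])]+[J(y),J([z,x])]+[J(z),J([x,y])]\in\sym(S^3\fg).
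\end{align*}
\end{enumerate}
\end{prop}

\para\label{para connected}
We note two consequences.
First, $(F_r)$ is a coalgebra filtration, so the coradical of $Y$ lies in $U(\fg)$
\cite[Lemma 5.3.4]{M}. Hence the coradical is $\CC$, that is, $Y$ is a connected coalgebra.
Second, $\ad\fg$ acts locally finitely on $\gr Y$, and hence on $Y$, with weights in the root lattice.
This action integrates to an action of $G$ by filtered Hopf algebra automorphisms.
Weights of elements of $Y$ always refer to $T$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A connection with Lagrangian subalgebras}

In this section, we attach a graded Lagrangian subalgebra of $\fg[t,t^{-1}]$ to a
coideal subalgebra $K$. This is a version of Drinfeld's construction for
Poisson homogeneous spaces \cite{D3}.

\para
Extend a homogeneous basis of $\gr K$ to a homogeneous basis of $\gr Y$, and lift it to a
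basis of $Y$ containing a basis of $K$. Computing in this basis, we obtain
\begin{equation}\label{eq gr tensor}
\begin{split}
&\gr(Y\ot K)=\gr Y\ot\gr K,\qquad \gr(K\ot K)=\gr K\ot\gr K,\\
&\gr(Y\ot K+K\ot Y)=\gr Y\ot\gr K+\gr K\ot\gr Y,\\
&F_r(Y\ot Y)\cap(Y\ot K)\subset Y\ot(F_r\cap K).
\end{split}
\end{equation}

\begin{lem}\label{lem limit}
Put $\fk=\fk(K):=\gr K\cap\fg[t]$. Then $\gr K=U(\fk)$ and
$\delta(\fk)\subset\fg[t]\ot\fk+\fk\ot\fg[t]$.
If $K$ is a Hopf subalgebra, then $\delta(\fk)\subset\fk\ot\fk$.
\end{lem}

\begin{proof}
By \eqref{eq gr tensor}, $\gr K$ is a left coideal subalgebra of the cocommutative
Hopf algebra $U(\fg[t])$, so it is a subbialgebra. It is connected, and the
Milnor--Moore theorem \cite[Theorem 5.6.5]{M} shows that it is the enveloping algebra of its
primitive part $\fk$. The map $\D-\D^{\mathrm{op}}$ sends $K$ to $Y\ot K+K\ot Y$,
and to $K\ot K$ if $K$ is a Hopf subalgebra. The other assertions now follow from
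\eqref{eq gr tensor} and Proposition \ref{prop known} (iii).
\end{proof}

\para
Write $\fk=\bigoplus_{n\geq0}\fk_nt^n$ with $\fk_n\subset\fg$. Note that $F_0\cap K=U(\fk_0)$.
Define subspaces $\fl_n\subset\fg$ for all $n\in\ZZ$ by $\fl_n=\fk_n$ and
$\fl_{-n-1}=\fk_n^{\perp}$ for $n\geq0$.

\begin{prop}\label{prop Lag}
For all $a,b\in\ZZ$, we have $\fl_a^{\perp}=\fl_{-a-1}$ and $[\fl_a,\fl_b]\subset\fl_{a+b}$.
\end{prop}

\begin{proof}
The first assertion is the definition. The second says that $([x,y],z)=0$ for
$x\in\fl_a$, $y\in\fl_b$, $z\in\fl_c$ with $a+b+c=-1$. This expression is alternating,
so we may assume $a\geq b\geq c$. If $b\geq0$, then $[x,y]\in\fk_{a+b}=\fl_c^{\perp}$.
If $b<0$, write $b=-m-1$ and $c=-n-1$, so that $a=m+n+1$.
By Lemma \ref{lem limit}, the coefficient $\omega(x)$ of $t^m\ot t^n$ in $\delta(xt^a)$ lies in
$\fk_m\ot\fg+\fg\ot\fk_n$. Hence its pairing with $y\ot z$, which equals $([x,z],y)$, is zero.
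\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Four types of classical limits}\label{sec types}

In this section, we divide the classical limits into four types.
Let $K$ be a coideal subalgebra, let $\fk$ and $\fl_n$ be as above, and put
\[
S=\{a+b\mid a,b\in\ZZ,\ (\fl_a,\fl_b)\neq0\}.
\]

\begin{lem}\label{lem parabolic}
A subalgebra $\fs\subset\fg$ with a nonzero solvable ideal lies in a proper parabolic
subalgebra $\fp$. If $\fs$ is $T$-stable, then $\fp$ can be chosen to contain $\fh$.
\end{lem}

\begin{proof}
Let $\fr\neq0$ be the radical of $\fs$, and let $H$ be the identity component of its normalizer in $G$.
The Lie algebra of $H$ contains $\fs$, and it contains $\fh$ if $\fs$ is $T$-stable.
It has the solvable ideal $\fr$, so $H$ is not semisimple.
If the unipotent radical of $H$ is nontrivial, then $H$ lies in a proper parabolic subgroup by the
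Borel--Tits theorem \cite[\S30.3]{Hu}. Otherwise $H$ centralizes a nontrivial torus, so it lies in a
Levi factor of a proper parabolic subgroup.
\end{proof}

\begin{lem}\label{lem conductor}
Suppose that $\sum_{n\in\ZZ}\fl_n=\fg$ and that $S$ generates the group $\ZZ$.
Then $\fl_n=\fg$ either for all $n\gg0$ or for all $n\ll0$.
\end{lem}

\begin{proof}
This is proved in Appendix \ref{app}.
\end{proof}

\begin{thm}\label{thm types}
Exactly one of the following holds.
\begin{enumerate}
\item $\fk$ is finite dimensional.
\item $\fu[t]\subset\fk\subset\fp[t]$ for a proper parabolic subalgebra $\fp$ with nilradical $\fu$.
\item $\fk=\fg[t]^\theta$ for an automorphism $\theta$ of $\fg$ with $\theta^2=\id$.
\item $\fk$ has finite codimension in $\fg[t]$.
\end{enumerate}
If $K$ is $T$-stable, then in case {\rm(ii)} one can choose $\fp\supset\fh$.
\end{thm}

\begin{proof}
The spaces $\fk_n$ and $\fk_{n+1}$ for large $n$ show that the four cases exclude one another.
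By Proposition \ref{prop Lag}, $\fs=\sum_{n\in\ZZ}\fl_n$ is a subalgebra of $\fg$.

Suppose that $\fs\neq\fg$. Then $\fs^{\perp}=\bigcap_n\fl_n$ is a nonzero ideal of $\fs$
on which the Killing form of $\fg$ vanishes. It is solvable by Cartan's criterion.
Lemma \ref{lem parabolic} gives $\fp\supset\fs$, and
$\fu=\fp^{\perp}\subset\fs^{\perp}\subset\fl_n\subset\fp$ for all $n$.
Thus (ii) holds, and $\fp$ may be chosen to contain $\fh$ if $K$ is $T$-stable.

Now let $\fs=\fg$, and let $\Gamma$ be the quotient of $\ZZ$ by the subgroup generated by $S$.
If $\Gamma=0$, then Lemma \ref{lem conductor} gives (iv) or (i), because $\fk_n=\fl_{-n-1}^{\perp}$.
Assume that $\Gamma\neq0$. Write $\bar n$ for the class of $n$ in $\Gamma$, and put
$V_\ga=\sum_{\bar n=\ga}\fl_n$ for $\ga\in\Gamma$.
Then $(V_\ga,V_{\ga'})=0$ unless $\ga+\ga'=0$. An element of
$V_\ga\cap\sum_{\ga'\neq\ga}V_{\ga'}$ is therefore orthogonal to all of $\fg$, so
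$\fg=\bigoplus_\ga V_\ga$. Since $\fl_n=\fl_{-n-1}^{\perp}$, we have
\[
\bigoplus_{\ga\neq\bar n+\bar1}V_\ga\ \subset\ \fl_n\ \subset\ V_{\bar n}\qquad(n\in\ZZ).
\]
As $\bar1\neq0$, it follows that $\fl_n=V_{\bar n}$, and that $V_\ga=0$ unless
$\ga\in\{\bar n,\bar n+\bar1\}$.
Take $\ga$ with $V_\ga\neq0$ and $n$ with $\bar n=\ga+\bar1$. Then $\bar2=0$.
Hence $\fg=V_{\bar0}\oplus V_{\bar1}$ is a $\ZZ/2\ZZ$-grading, and (iii) holds for the
automorphism $\theta$ which acts on $V_{\bar n}$ by $(-1)^n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relative coinvariants}\label{sec coinv}

In this section, we prove the lemma which lifts information from $\fk(K)$ to $K$.

\para
For a coideal subalgebra $K$, put
\[
N(K)=\{y\in Y\mid\D(y)-1\ot y\in Y\ot K\}.
\]
This subspace contains $K$, and $N(K)/K$ is the space of coinvariants of the left comodule $Y/K$.
Clearly $K\subset K'$ implies $N(K)\subset N(K')$.

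\begin{lem}\label{lem coinv}
Let $K$ and $K'$ be coideal subalgebras, and put $\fk=\fk(K)$.
\begin{enumerate}
\item We have $\gr N(K)\subset U(\fk)+\fg[t]$.
\item Let $K$ be $T$-stable, and let $y\in N(K)\setminus K$ have weight $\be$.
Then there is $k\in K$ of weight $\be$ such that the leading term of $y-k$ lies in
$\fg[t]\setminus\fk$. In particular, $\be$ is a weight of $\fg[t]/\fk$.
\item If $K$ and $K'$ are $T$-stable and $K'\not\subset K$, then $K'\cap N(K\cap K')$
contains a weight vector which is not in $K$.
\item If $y\in K$ has leading term in $\fg t^r$, and $F_{r-1}\cap K\subset K'$, then $y\in N(K')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $z$ be the leading term of an element of $N(K)$. By \eqref{eq gr tensor},
$\D(z)-1\ot z\in U(\fg[t])\ot U(\fk)$.
Choose a basis $\{b_m\}$ of $\fg[t]$ containing a basis of $\fk$, and regard $z$ as a polynomial
in the $b_m$ by means of $\sym$.
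The part of $\D(z)$ which is linear in the first factor is $\sum_mb_m\ot\partial z/\partial b_m$.
So all first derivatives of $z$ lie in $S(\fk)$.
If $b_n\notin\fk$, then $\partial^2z/\partial b_n\partial b_m=0$ for every $m$, and
$\partial z/\partial b_n$ is a constant. Hence $z\in S(\fk)+\fg[t]$.

(ii) Choose $k\in K$ of weight $\be$ such that $y-k$ has the smallest possible degree.
The leading term of $y-k$ is not in $U(\fk)$. By (i), it equals $z'+z''$ with $z'\in U(\fk)$ and
$z''\in\fg[t]\setminus\fk$, and we may take both to have the degree and the weight of $y-k$.
It remains to add to $k$ a lift of $z'$ to $K$ of weight $\be$.

(iii) The left comodule $K'/(K\cap K')$ is nonzero, so it has a simple subcomodule.
This subcomodule is trivial, since $Y$ is connected by \ref{para connected}.
Thus the $T$-stable space $K'\cap N(K\cap K')$ is strictly larger than $K\cap K'$.

(iv) The element $\D(y)-1\ot y-y\ot1$ lies in $F_{r-1}(Y\ot Y)\cap(Y\ot K)$, which is contained
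in $Y\ot K'$ by \eqref{eq gr tensor}. Also $y\ot1\in Y\ot K'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The subalgebras $Y_{\bP}$}

In this section, we establish the basic properties of the subalgebras \eqref{def YP}.
They are $T$-stable. The smallest one, $Y_{\bz}$, is generated by the $x_{i,r}^+$ and $h_{i,r}$.

\begin{lem}\label{lem YP coideal}
For every $\bP\in\cP$, the algebra $Y_{\bP}$ is a coideal subalgebra, and
$x_i^-(f)\in N(Y_{\bP})$ for all $i\in I$ and $f\in\CC[t]$.
\end{lem}

\begin{proof}
The algebra $A=Y\ot Y_{\bz}$ contains $\D(\tilde h_i)$ and $\D(x_{i,0}^+)$.
By \eqref{eq raise}, it contains every $\D(x_{i,r}^+)$.
Put $D_r=\D(x_{i,r}^-)-1\ot x_{i,r}^-$. Then $D_0=x_{i,0}^-\ot1\in A$, and
\eqref{eq raise} and \eqref{eq coprod} give
\[
-(\al_i,\al_i)D_{r+1}=[\D(\tilde h_i),D_r]-\sum_{\al\in\Phi^+}(\al_i,\al)\,x_\al^-\ot[x_\al^+,x_{i,r}^-].
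\]
Here $[x_\al^+,x_{i,r}^-]\in Y_{\bz}$, because $x_\al^+$ is a polynomial in the $x_{j,0}^+$.
By induction, $D_r\in A$ for all $r$. Finally,
$\D(h_{i,r})=1\ot h_{i,r}+[\D(x_{i,0}^+),D_r]\in A$.
So $\D(Y_{\bz})\subset A$ and $\D(x_i^-(f))\in1\ot x_i^-(f)+A$, which proves both assertions.
\end{proof}

\begin{remark}\label{rem shift}
The construction in Lemma \ref{lem YP coideal} is not new. For $P_i=t^{\mu_i}$ it gives the
shifted Yangians of \cite{KWWY}. For arbitrary monic $P_i$ it gives the images of the shift
homomorphisms of \cite{FKPRW}, taken with spectral parameters as in \cite{HZ}.
For the quantum current algebra of type $A$, coideal subalgebras obtained by multiplying the lowering
currents by linear polynomials appear in \cite[\S\S1, 3]{KW}.
\end{remark}

\begin{lem}\label{lem divisibility}
We have $x_i^-(f)\in Y_{\bP}$ if and only if $f\in P_i\CC[t]$.
Consequently, $Y_{\bP'}\subset Y_{\bP}$ if and only if $P_i$ divides $P_i'$ for all $i$.
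\end{lem}

\begin{proof}
For each $j$, choose a linear form $\psi_j$ on $\CC[t]$ such that $P_j\CC[t]$ is the largest ideal
contained in $\ker\psi_j$. If $P_j$ is monic of degree $m\geq1$, take the coefficient of $t^{m-1}$ in the
remainder modulo $P_j$. If $P_j=1$, take $\psi_j=0$. If $P_j=0$, take $\psi_j(f)=\int_0^1f\,dt$.

By Proposition \ref{prop known} (i), $Y$ has a triangular decomposition. So there is a simple
highest weight module generated by a vector $v\neq0$ with $x_{j,r}^+v=0$ and $h_{j,r}v=\psi_j(t^r)v$.
In this module,
\[
x_{j,r}^+x_i^-(f)v=\delta_{ij}\psi_i(t^rf)v.
\]
By simplicity, $x_i^-(f)v=0$ if and only if this expression vanishes for all $j$ and $r$,
that is, if and only if $f\in P_i\CC[t]$. In particular, $Y_{\bP}v=\CC v$.
If $x_i^-(f)\in Y_{\bP}$, then $x_i^-(f)v$ is a multiple of $v$. It is zero by its weight,
so $f\in P_i\CC[t]$. The converse holds by definition.
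\end{proof}

\begin{lem}\label{lem simple root}
Let $y\in N(Y_{\bP})$ have weight $-\al_i$ and leading term $x_{\al_i}^-t^r$.
Then $y\in x_i^-(f)+Y_{\bP}$ for a monic polynomial $f$ of degree $r$.
\end{lem}

\begin{proof}
Let $M$ be the sum of $\sum_{s<r}\CC x_{i,s}^-$ and the weight space of $Y_{\bP}$ of weight $-\al_i$.
By Lemma \ref{lem YP coideal}, $M\subset N(Y_{\bP})$ and $y-x_{i,r}^-\in F_{r-1}\cap N(Y_{\bP})$.
By Lemma \ref{lem coinv} (i), each nonzero element of $F_{r-1}\cap N(Y_{\bP})$ of weight $-\al_i$
has its leading term in $\gr M$. Induction on the degree shows that all such elements lie in $M$.
Hence $y-x_{i,r}^-\in M$.
\end{proof}

\para
Let $\mu=(\mu_i)\in(\ZZ_{\geq0}\cup\{\infty\})^I$. For $\al=\sum_in_i\al_i\in\Phi^+$, put
$\mu(\al)=\sum_{n_i>0}n_i\mu_i$. With the convention $t^\infty=0$, define
\[
\fg[t]_\mu=\fb[t]\oplus\bigoplus_{\al\in\Phi^+}\fg_{-\al}\ot t^{\mu(\al)}\CC[t].
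\]
This is the Lie algebra generated by $\fb[t]$ and the elements $x_{\al_i}^-t^{\mu_i}$.
Put $\deg\bP=(\deg P_i)_{i\in I}$, where $\deg0=\infty$.
The leading terms of the generators of $Y_{\bP}$ show that
\begin{equation}\label{eq lower bound}
\fk(Y_{\bP})\supset\fg[t]_{\deg\bP}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coideal subalgebras of maximal rank}

We say that $K$ has \emph{maximal rank} if $\fk(K)\supset\fh'[t]$ for some Cartan subalgebra $\fh'$ of $\fg$.
In this section, we classify such coideal subalgebras. We begin with their classical limits.

\begin{lem}\label{lem classical}
Let $K$ be a coideal subalgebra.
\begin{enumerate}
\item If $K$ has finite codimension, then it has maximal rank.
\item If $K$ has maximal rank, then $\fk(gK)\supset\fb[t]$ for some $g\in G$.
\item If $\fk(K)\supset\fb[t]$, then $\fk(K)=\fg[t]_\mu$ for some $\mu$.
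\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\fl_n=\fg$ for $n\gg0$ and $\fl_n=0$ for $n\ll0$.
So an endomorphism of $\fg$ which maps every $\fl_n$ to $\fl_{n-c}$, for a fixed $c>0$, is nilpotent.
Applying this to $\ad x\ad y$ with $x\in\fl_a$ and $y\in\fl_{-a-2}$, we get $(x,y)=0$.
Thus $\fl_a\subset\fl_{-a-2}^{\perp}=\fl_{a+1}$ for all $a$.
It follows that $\fl_{-1}$ is a subalgebra, and its elements are $\ad$-nilpotent.
So it lies in the nilradical of a Borel subalgebra $\fb'$.
Then $\fb'\subset\fl_{-1}^{\perp}=\fl_0\subset\fl_n$ for all $n\geq0$.

(ii) We may assume that $\fh[t]\subset\fk(K)$. Each $\fl_n$ is then stable under $\ad\fh$,
and $[\fh,\fl_n]\subset\fl_{n+1}$.
Hence, for each $\al\in\Phi$, there is $m_\al\in\ZZ\cup\{\pm\infty\}$ such that
\[
\fg_\al\subset\fl_n\iff n\geq m_\al .
\]
Now $\fg_{-\al}\subset\fl_n=\fl_{-n-1}^{\perp}$ if and only if $\fg_\al\not\subset\fl_{-n-1}$.
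This means that $m_{-\al}=-m_\al$.
So the subalgebra $\fl_0\supset\fh$ contains $\fg_\al$ or $\fg_{-\al}$ for each root $\al$, and it is parabolic.
After conjugation by the normalizer of $T$, we have $m_\al\leq0$ for all $\al\in\Phi^+$.

(iii) In the notation above, put $\mu_\al=m_{-\al}\geq0$ for $\al\in\Phi^+$.
It suffices to show that $\mu_{\al+\be}=\mu_\al+\mu_\be$ whenever $\al,\be,\al+\be\in\Phi^+$.
The relation $[\fg_{-\al},\fg_{-\be}]=\fg_{-\al-\be}$ gives $\mu_{\al+\be}\leq\mu_\al+\mu_\be$.
For the opposite inequality, we may assume that $\mu_{\al+\be}<\infty$.
The relation $[\fg_{-\al-\be},\fg_\al]=\fg_{-\be}$ gives $0\leq\mu_\be\leq\mu_{\al+\be}+n$
for every integer $n\geq-\mu_\al$.
Hence $\mu_\al<\infty$ and $\mu_\al+\mu_\be\leq\mu_{\al+\be}$.
\end{proof}

\begin{prop}\label{prop rigidity}
If $\fk(K)=\fg[t]_\mu$, then $K=Y_{\bP}$ for some $\bP\in\cP$ with $\deg\bP=\mu$.
\end{prop}

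\begin{proof}
Since $\fh\subset K$, the algebra $K$ is $T$-stable.
Suppose that $Y_{\bz}\not\subset K$. By Lemma \ref{lem coinv} (iii) and (ii), some weight of $Y_{\bz}$
is a weight of $\fg[t]/\fg[t]_\mu$, and hence a negative root.
This is impossible, so $Y_{\bz}\subset K$.

Put $P_i=0$ if $\mu_i=\infty$. For the other $i$, we construct a monic $P_i$ of degree $\mu_i$ with
$x_i^-(P_i)\in K$, by induction on $r=\mu_i$.
Note that $x_i^-(f)\in K$ implies $x_i^-(tf)\in K$, by \eqref{eq raise}.

Let $P_j'=P_j$ if $\mu_j<r$, and $P'_j=0$ otherwise. Then $Y_{\bP'}\subset K$.
The Lie algebras $\fg[t]_{\deg\bP'}$ and $\fg[t]_\mu$ agree in degrees less than $r$.
So \eqref{eq lower bound} gives $F_{r-1}\cap K\subset Y_{\bP'}$.
Choose $y\in K$ of weight $-\al_i$ with leading term $x_{\al_i}^-t^r$.
By Lemma \ref{lem coinv} (iv), $y\in N(Y_{\bP'})$.
Lemma \ref{lem simple root} yields a monic $P_i$ of degree $r$ with $x_i^-(P_i)\in y+Y_{\bP'}\subset K$.
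This completes the induction.

We now have $Y_{\bP}\subset K$, and $\gr Y_{\bP}=\gr K$ by \eqref{eq lower bound}. Hence $Y_{\bP}=K$.
\end{proof}

For $\bP\in\cP$, let $G_{\bP}\subset G$ be the standard parabolic subgroup whose Levi factor has
the simple roots $\al_i$ with $P_i=1$.

\begin{thm}\label{thm max rank}\
\begin{enumerate}
\item We have $\fk(Y_{\bP})=\fg[t]_{\deg\bP}$ for all $\bP\in\cP$.
\item The map $\bP\mapsto Y_{\bP}$ is a bijection from $\cP$ to the set of coideal subalgebras containing $Y^0$.
\item The coideal subalgebras of maximal rank are the algebras $gY_{\bP}$ with $g\in G$ and $\bP\in\cP$.
Moreover, $gY_{\bP}=Y_{\bP'}$ if and only if $\bP=\bP'$ and $g\in G_{\bP}$.
\item The coideal subalgebras of finite codimension are the algebras $gY_{\bP}$ with all $P_i$ monic.
The codimension of $gY_{\bP}$ is $\sum_{\al\in\Phi^+}\mu(\al)$, where $\mu=\deg\bP$.
\end{enumerate}
\end{thm}

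\begin{proof}
(i) By Lemma \ref{lem classical} (iii), $\fk(Y_{\bP})=\fg[t]_\mu$ for some $\mu$.
By Proposition \ref{prop rigidity}, $Y_{\bP}=Y_{\bP'}$ with $\deg\bP'=\mu$.
Lemma \ref{lem divisibility} gives $\bP=\bP'$.

(ii) Let $K\supset Y^0$. Since $\D(\tilde h_i)\in Y\ot K$, formula \eqref{eq coprod} shows that
$x_{i,0}^+\in K$. Hence $\fk(K)\supset\fb[t]$, and $K=Y_{\bP}$ by Lemma \ref{lem classical} (iii) and
Proposition \ref{prop rigidity}. The map is injective by Lemma \ref{lem divisibility}.

(iii) The first assertion follows from (i), Lemma \ref{lem classical} and Proposition \ref{prop rigidity}.
By (i), $Y_{\bP}\cap\fg$ is the Lie algebra of the connected group $G_{\bP}$, so $G_{\bP}$ preserves $Y_{\bP}$.
Conversely, let $gY_{\bP}=Y_{\bP'}$. Then $gG_{\bP}g^{-1}=G_{\bP'}$.
Conjugate standard parabolic subgroups are equal, and each is its own normalizer.
Hence $g\in G_{\bP}$, and $\bP=\bP'$ by (ii).

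(iv) This follows from (i), (iii) and Lemma \ref{lem classical} (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal coideal subalgebras}

In this section, we combine Theorems \ref{thm types} and \ref{thm max rank} to study
maximal coideal subalgebras.

\para
Let $\fp_i\supset\fb$ be the maximal parabolic subalgebra with $\fg_{-\al_i}\not\subset\fp_i$.
Let $Y_{(i)}$ be the algebra $Y_{\bP}$ with $P_i=0$ and $P_j=1$ for $j\neq i$.
Then $\fk(Y_{(i)})=\fp_i[t]$ by Theorem \ref{thm max rank} (i), and $Y_{(i)}\subset Y_{i,a}$ for all $a\in\CC$.

\begin{lem}\label{lem in parabolic}
If $K$ is a $T$-stable coideal subalgebra with $\fk(K)\subset\fp_i[t]$, then $K\subset Y_{(i)}$.
\end{lem}

\begin{proof}
Otherwise Lemma \ref{lem coinv} (iii) gives $y\in K\cap N(K\cap Y_{(i)})$ of some weight $\be$
with $y\notin Y_{(i)}$.
Lemma \ref{lem coinv} (ii) for $Y_{(i)}$ shows that $\be$ is a weight of $\fg/\fp_i$.
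The same lemma for $K\cap Y_{(i)}$ gives an element of $K$ of weight $\be$ whose leading term lies in $\fg[t]$,
and hence in $\fk(K)$. So $\be$ is also a weight of $\fp_i$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop twisted}
Let $K$ be a twisted Yangian for $\theta$. If $\fg^\theta$ is semisimple, then $K$ is maximal.
Otherwise, $K$ is properly contained in a conjugate of some $Y_{i,a}$.
\end{prop}

\begin{proof}
Write $\fg=\fg^\theta\oplus\fg^{-\theta}$ for the eigenspace decomposition.

Assume that $\fg^\theta$ is semisimple. Let $K'\supsetneq K$ be a coideal subalgebra with classical limit $\fk'$.
Then $\fk'_n+\fk'_{n+1}=\fg$ for all $n\geq0$, and this sum is not direct for some $n$.
So $K'$ has finite codimension by Theorem \ref{thm types}.
By Theorem \ref{thm max rank}, $K'=gY_{\bP}$, and $\fp=\fk'_0$ is parabolic.
Since $\fp\supset\fg^\theta$, both $\fp$ and its nilradical $\fu$ are $\theta$-stable.
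The character $\chi(x)=\tr(\ad x|_{\fu})$ of $\fp$ is $\theta$-invariant, so it vanishes on
$\fp\cap\fg^{-\theta}$. It also vanishes on the semisimple algebra $\fg^\theta$.
Hence $\chi=0$, which forces $\fu=0$. Then all $P_i$ equal $1$, and $K'=Y$.

Assume that $\fg^\theta$ is not semisimple. By the classification of involutions \cite[\S8.6]{Kac},
we may conjugate so that $\fg^\theta$ is the Levi factor $\fm\supset\fh$ of some $\fp_i$, and
$\fg^{-\theta}=\fu^+\oplus\fu^-$, where $\fu^{\pm}$ is a simple $\fm$-module containing $x_{\al_i}^{\pm}$.
Since $\fg$ is simple, $[\fu^+,\fu^-]=\fm$.
So $\fg[t]^\theta$ is generated by $\fm$ and the two elements $x_{\al_i}^{\pm}t$.
The algebra $K$ contains $\fh$, and is therefore $T$-stable. Choose $y^{\pm}\in K$ of weight $\pm\al_i$
with leading term $x_{\al_i}^{\pm}t$. Then $K$ is generated by $\fm$, $y^+$ and $y^-$.

We have $F_0\cap K=U(\fm)\subset Y_{(i)}$, so $y^{\pm}\in N(Y_{(i)})$ by Lemma \ref{lem coinv} (iv).
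Since $\al_i$ is not a weight of $\fg/\fp_i$, Lemma \ref{lem coinv} (ii) gives $y^+\in Y_{(i)}$.
Lemma \ref{lem simple root} gives $y^-\in x_i^-(t-a)+Y_{(i)}$ for some $a\in\CC$.
Thus $K\subset Y_{i,a}$. The inclusion is proper because $K$ has infinite codimension.
\end{proof}

\begin{thm}\label{thm maximal}\
\begin{enumerate}
\item The algebras $gY_{i,a}$ $(g\in G,\ i\in I,\ a\in\CC)$ and the twisted Yangians with
$\fg^\theta$ semisimple are maximal coideal subalgebras.
\item Let $K\neq Y$ be a $T$-stable coideal subalgebra with $K\not\subset U(\fg)$.
Then either $K$ lies in some $gY_{i,a}$, or $K$ is a twisted Yangian for an inner automorphism
$\theta$ with $\fg^\theta$ semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
(i) A coideal subalgebra containing $Y_{i,a}$ is of the form $Y_{\bP}$ by Theorem \ref{thm max rank} (ii).
By Lemma \ref{lem divisibility}, it is $Y_{i,a}$ or $Y$.
The twisted Yangians are covered by Proposition \ref{prop twisted}.

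(ii) We go through the cases of Theorem \ref{thm types} for $\fk=\fk(K)$.
In case (i), let $r$ be maximal with $\fk_r\neq0$. Then $r>0$, as $K\not\subset U(\fg)$.
So $\fk_r$ is a nonzero abelian ideal of the $T$-stable subalgebra $\sum_{n\geq0}\fk_n$ of $\fg$.
By Lemma \ref{lem parabolic}, $\fk\subset\fp[t]$ for a proper parabolic subalgebra $\fp\supset\fh$.
The same holds in case (ii). In both cases, we may conjugate by the normalizer of $T$ so that
$\fp\subset\fp_i$. Then $K\subset Y_{(i)}\subset Y_{i,0}$ by Lemma \ref{lem in parabolic}.

In case (iii), $\theta$ commutes with $T$, so it fixes $\fh$ pointwise and is inner.
Now Proposition \ref{prop twisted} applies.
In case (iv), $K=gY_{\bP}$, where some $P_i$ has a root $a$. Then $K\subset gY_{i,a}$.
\end{proof}

\begin{remark}
The algebra $U(\fg)$ is not maximal. It lies in a twisted Yangian for $\theta=\id$, constructed in
\cite{O} for $\fg=\mathfrak{sl}_2$ and in \cite{BR} in higher rank.
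So every $T$-stable maximal coideal subalgebra appears in Theorem \ref{thm maximal} (i).
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hopf subalgebras of $Y(\fg)$}

In this section, we determine all Hopf subalgebras of $Y$. No stability under $T$ is assumed.
A Lie subbialgebra of $\fg[t]$ is a Lie subalgebra $\fq$ with $\delta(\fq)\subset\fq\ot\fq$.

\begin{lem}\label{lem subbialg}
A proper graded Lie subbialgebra $\fk$ of $\fg[t]$ has the form $\fs+\fa t$, where
$[\fg,\fa]\subset\fs$ and $[\fa,\fa]=0$.
\end{lem}

\begin{proof}
By \eqref{eq cobracket}, $[\fg,\fk_r]\subset\fk_m$ whenever $0\leq m<r$.
So it suffices to show that $\fk_r=0$ for $r\geq2$.
Suppose that $0\neq x\in\fk_r$ with $r\geq2$. Then $[\fg,x]\subset\fk_1$ and $[\fg,[\fg,x]]\subset\fk_0$.
By invariance of the form, $\ad x\ad z=0$ for all $z\in\fk_0^{\perp}$.

The equation $\ad x\ad z=0$ defines a closed $G$-stable subset of $\PP(\fg)\times\PP(\fg)$.
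If this subset were nonempty, then by Borel's fixed point theorem it would contain $(\CC e,\CC e)$,
where $e$ is a highest root vector. But $(\ad e)^2\neq0$. Hence $\fk_0=\fg$.
Then $\fk_1$ is a nonzero ideal of $\fg$, so $\fk_1=\fg$ and $\fk=\fg[t]$. This is a contradiction.
\end{proof}

\para\label{para q}
Let $\fq$ be any proper Lie subbialgebra of $\fg[t]$.
The top degree terms of its elements span a proper graded Lie subbialgebra $\gr\fq$.
Therefore the proper Lie subbialgebras are exactly the Lie subalgebras $\fq$ of $\fg[t]$ such that
\[
\fq\subset\fg+\fg t,\qquad \gr\fq=\fs+\fa t\quad\text{with}\quad[\fg,\fa]\subset\fs .
\]
Indeed, the last condition is equivalent to $\omega(\fa)\subset\fs\ot\fs$.
For example, one may take $\fq=\fs+\fa t$, where $\fs$ is parabolic and $\fa$ is the center of its nilradical.

Define $j:\fg+\fg t\to Y$ by $j(y+xt)=y+J(x)$, and let $H(\fq)$ be the subalgebra generated by $j(\fq)$.

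\begin{lem}\label{lem JJ}
Let $\fs\subset\fg$ be a subalgebra. If $x,x'\in\fg$ commute and $[\fg,x]+[\fg,x']\subset\fs$, then
$[J(x),J(x')]\in U(\fs)$.
\end{lem}

\begin{proof}
Put $w=[J(x),J(x')]$. Since $[x,x']=0$ and $H_2(\fg,\CC)=0$, the element $x\wedge x'$ is a sum of
elements of the form $y_1\wedge[y_2,y_3]+y_2\wedge[y_3,y_1]+y_3\wedge[y_1,y_2]$.
By Proposition \ref{prop known} (iv), $w=\sym(c)$ with $c\in S^3\fg$. Next,
\begin{align*}
[J(x)\ot1,\omega(x')]&=(J\ot\id)(\ad x\ad x'\ot\id)(\Omega),\\
[1\ot J(x),\omega(x')]&=-(\id\ot J)(\id\ot\ad x\ad x')(\Omega).
\end{align*}
Both expressions are symmetric in $x$ and $x'$. So the mixed terms in $\D(w)$ cancel, and
\[
\D(w)=w\ot1+1\ot w+\tfrac14[\omega(x),\omega(x')].
\]
The last term lies in $U(\fs)\ot U(\fs)$, whence $w\in N(U(\fs))$.
Lemma \ref{lem coinv} (i) gives $c\in S(\fs)+\fg$. As $c$ is homogeneous of degree $3$, we get $c\in S^3\fs$.
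\end{proof}

\begin{thm}\label{thm Hopf}
The map $\fq\mapsto H(\fq)$ is a bijection from the proper Lie subbialgebras of $\fg[t]$ to the
proper Hopf subalgebras of $Y$. Its inverse is $H\mapsto j^{-1}(H)$, and $\gr H(\fq)=U(\gr\fq)$.
\end{thm}

\begin{proof}
Let $\fs+\fa t$ be as in Lemma \ref{lem subbialg}. By Lemma \ref{lem JJ},
\begin{equation}\label{eq jj}
[j(b),j(b')]-j([b,b'])\in U(\fs)\qquad(b,b'\in\fg+\fa t),
\end{equation}
and the left-hand side is zero if $b$ or $b'$ lies in $\fg$.

Let $\fq$ be a proper Lie subbialgebra with $\gr\fq=\fs+\fa t$.
Since $\omega(\fa)\subset\fs\ot\fs$, the algebra $H(\fq)$ is a subbialgebra.
It is connected, so it is a Hopf subalgebra.
Choose an ordered basis $\{b_m\}$ of $\fq$ containing a basis of $\fs$.
By \eqref{eq jj}, every monomial in the $j(b_m)$ is a linear combination of ordered ones.
Here one uses induction, first on the number of factors outside $\fs$, then on the length, and then on the
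number of inversions.
The leading terms of the ordered monomials form a basis of $U(\fs+\fa t)$.
Hence $\gr H(\fq)=U(\gr\fq)$, and $H(\fq)\neq Y$.
The space $j^{-1}(H(\fq))$ contains $\fq$, and its top degree terms lie in $\gr\fq$. So it equals $\fq$.

Conversely, let $H\neq Y$ be a Hopf subalgebra.
By Lemmas \ref{lem limit} and \ref{lem subbialg}, $\fk(H)=\fs+\fa t$ as above.
Let $0\neq x\in\fa$, and let $y\in H$ have leading term $xt$.
Then $y\in N(U(\fs))$ by Lemma \ref{lem coinv} (iv), and $J(x)\in N(U(\fs))$ because $\omega(x)\in\fs\ot\fs$.
Their difference lies in $F_0$, so Lemma \ref{lem coinv} (i) gives $y-J(x)\in U(\fs)+\fg$.
It follows that $\fq=j^{-1}(H)$ satisfies $\gr\fq=\fs+\fa t$, and so $j(\fq)$ generates $H$.
By \eqref{eq jj}, $\fq$ is a Lie subalgebra. By \ref{para q}, it is a proper Lie subbialgebra, and $H=H(\fq)$.
\end{proof}

Since $\gr\fq$ is finite dimensional, we obtain the following.

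\begin{cor}
Every proper Hopf subalgebra of $Y$ is finitely generated and noetherian.
\end{cor}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A proof of Lemma \ref{lem conductor}}\label{app}

We use the fact that alternating polynomials absorb traces. This device is due to Razmyslov (see \cite{R}).

\para
Put $d=\dim\fg$ and $D=d^2$. For $n\in\ZZ$, let $E_n\subset\End(\fg)$ be the span of the products
$\ad x_1\cdots\ad x_k$ with $k\geq0$, $x_m\in\fl_{a_m}$ and $a_1+\dots+a_k=n$.
Then $E_nE_{n'}\subset E_{n+n'}$, and $E_n\fl_a\subset\fl_{n+a}$ by Proposition \ref{prop Lag}.
Since $\sum_n\fl_n=\fg$ is simple, Burnside's theorem gives $\sum_nE_n=\End(\fg)$.

\para
Consider the Capelli polynomial
\[
c(A_1,\dots,A_D;B_0,\dots,B_D)=\sum_{\pi\in\mathfrak S_D}\operatorname{sgn}(\pi)\,
B_0A_{\pi(1)}B_1\cdots A_{\pi(D)}B_D .
\]
It is not identically zero on $\End(\fg)$. Indeed, let $A_k=e_{i_kj_k}$ run through all matrix units, and
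put $B_0=e_{1i_1}$, $B_D=e_{j_D1}$ and $B_k=e_{j_ki_{k+1}}$ for $0<k<D$.
Only $\pi=\id$ contributes, and the value is $e_{11}$.

Let $C_n\subset E_n$ be the span of the values of $c$ with $A_k\in E_{a_k}$, $B_k\in E_{b_k}$ and
$\sum_ka_k+\sum_kb_k=n$.
By multilinearity, $\sum_nC_n$ is the span of all values of $c$.
This is a nonzero two-sided ideal, so there are integers $n_1,\dots,n_p$ with
\begin{equation}\label{eq span}
C_{n_1}+\dots+C_{n_p}=\End(\fg).
\end{equation}

\para
Let $s\in S$. By the definition of $S$, there is $A=\ad x\ad y\in E_s$ with $\tr A\neq0$.
The polynomial $c$ is alternating in $A_1,\dots,A_D$, and $D=\dim\End(\fg)$.
Left multiplication by $A$ on $\End(\fg)$ has trace $d\tr A$. Hence
\[
d\,(\tr A)\,c(A_1,\dots,A_D;B_0,\dots,B_D)=\sum_{k=1}^Dc(A_1,\dots,AA_k,\dots,A_D;B_0,\dots,B_D).
\]
This shows that $C_n\subset C_{n+s}$ for all $n$.
Let $\Sigma\subset\ZZ$ be the submonoid generated by $S$.
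By \eqref{eq span}, $E_n=\End(\fg)$ whenever $n-n_1,\dots,n-n_p\in\Sigma$.

Since $S$ generates $\ZZ$ as a group, $\Sigma$ contains all sufficiently large integers or all
sufficiently negative integers. So $E_n=\End(\fg)$ for all $n\gg0$ or for all $n\ll0$.
Fix $a$ with $\fl_a\neq0$. For these $n$, we have $\fl_{n+a}\supset E_n\fl_a=\fg$.
This proves Lemma \ref{lem conductor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{FKPRW}

\bibitem[BR]{BR} S.~Belliard and V.~Regelskis,
\emph{Drinfeld J presentation of twisted Yangians}, SIGMA \textbf{13} (2017), 011.

\bibitem[BdS]{BdS} A.~Borel and J.~de Siebenthal,
\emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos},
Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev,
\emph{Shifted Yangians and finite $W$-algebras}, Adv. Math. \textbf{200} (2006), 136--195.

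\bibitem[CP]{CP} V.~Chari and A.~Pressley,
\emph{A Guide to Quantum Groups}, Cambridge University Press, 1994.

\bibitem[DMS]{DMS} G.~W.~Delius, N.~J.~MacKay and B.~J.~Short,
\emph{Boundary remnant of Yangian symmetry and the structure of rational reflection matrices},
Phys. Lett. B \textbf{522} (2001), 335--344.

\bibitem[D1]{D1} V.~G.~Drinfeld,
\emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. \textbf{32} (1985), 254--258.

\bibitem[D2]{D2} V.~G.~Drinfeld,
\emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[D3]{D3} V.~G.~Drinfeld,
\emph{On Poisson homogeneous spaces of Poisson--Lie groups}, Theoret. and Math. Phys. \textbf{95} (1993), 524--525.

\bibitem[FKPRW]{FKPRW} M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov and A.~Weekes,
\emph{Comultiplication for shifted Yangians and quantum open Toda lattice}, Adv. Math. \textbf{327} (2018), 349--389.

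\bibitem[GNW]{GNW} N.~Guay, H.~Nakajima and C.~Wendlandt,
\emph{Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. \textbf{338} (2018), 865--911.

\bibitem[GRW]{GRW} N.~Guay, V.~Regelskis and C.~Wendlandt,
\emph{Equivalences between three presentations of orthogonal and symplectic Yangians},
Lett. Math. Phys. \textbf{109} (2019), 327--379.

\bibitem[HK]{HK} I.~Heckenberger and S.~Kolb,
\emph{Homogeneous right coideal subalgebras of quantized enveloping algebras},
Bull. Lond. Math. Soc. \textbf{44} (2012), 837--848.

\bibitem[HS]{HS} I.~Heckenberger and H.-J.~Schneider,
\emph{Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid},
Israel J. Math. \textbf{197} (2013), 139--187.

\bibitem[HZ]{HZ} D.~Hernandez and H.~Zhang,
\emph{Shifted Yangians and polynomial $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{60} (2024), 1--69.

\bibitem[Hu]{Hu} J.~E.~Humphreys, \emph{Linear Algebraic Groups}, Springer, 1975.

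\bibitem[K]{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi,
\emph{Yangians and quantizations of slices in the affine Grassmannian},
Algebra Number Theory \textbf{8} (2014), 857--893.

\bibitem[KL]{KL} V.~K.~Kharchenko and A.~V.~Lara Sagah\'on,
\emph{Right coideal subalgebras in $U_q(\mathfrak{sl}_{n+1})$}, J. Algebra \textbf{319} (2008), 2571--2625.

\bibitem[KW]{KW} R.~Kodera and K.~Wada,
\emph{Finite dimensional simple modules of $(q,\mathbf Q)$-current algebras}, J. Algebra \textbf{570} (2021), 470--530.

\bibitem[Let]{Let} G.~Letzter,
\emph{Coideal subalgebras and quantum symmetric pairs},
in: New Directions in Hopf Algebras, MSRI Publ. \textbf{43} (2002), 117--165.

\bibitem[Lev]{Lev} S.~Z.~Levendorskii,
\emph{On PBW bases for Yangians}, Lett. Math. Phys. \textbf{27} (1993), 37--42.

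\bibitem[Lu]{Lu} K.~Lu,
\emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[M]{M} S.~Montgomery,
\emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[O]{O} G.~I.~Olshanskii,
\emph{Twisted Yangians and infinite-dimensional classical Lie algebras},
in: Quantum Groups (Leningrad, 1990), Lecture Notes in Math. \textbf{1510}, Springer, 1992, 104--119.

\bibitem[R]{R} Yu.~P.~Razmyslov,
\emph{Identities of Algebras and Their Representations}, Transl. Math. Monogr. \textbf{138}, Amer. Math. Soc., 1994.

\end{thebibliography}

\end{document}
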